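\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Bezout formula for ACM curves in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C17, Secondary 14H50, 14M05}
\keywords{Arithmetically Cohen-Macaulay curve, $h$-vector, Hilbert function, framed sheaf}

\begin{document}

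\begin{abstract}
Hartshorne and Mir\'o-Roig asked for the largest number of points in which two integral ACM curves in $\PP^3$ with given $h$-vectors can meet. To every pair of $h$-vectors we attach an explicit sum $\sum(x_i-i)(y_i-i)$, and we construct integral curves meeting in that many points. We prove that this is the maximum unless both $h$-vectors contain a specified numerical pattern. No relation between the initial degrees is assumed. Under the same hypothesis, every extremal union is ACM and lies on an integral surface of the least possible degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two curves in $\PP^3$ are usually disjoint, so a Bezout theorem for them has to be a statement about a maximum. For arithmetically Cohen-Macaulay (ACM) curves the natural invariant to fix is the $h$-vector. Hartshorne and Mir\'o-Roig \cite[Problem 8.1]{HM} raised the following questions.

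\begin{question}\label{q1}
How many points can two integral ACM curves with $h$-vectors $h_1$ and $h_2$ have in common?
\end{question}

\begin{question}\label{q2}
When they meet in the largest possible number of points, is their union ACM? Does it lie on an integral surface of the least degree that the two $h$-vectors allow?
\end{question}

For arbitrary curves of given degrees, Diaz \cite{Di} and Giuffrida \cite{Gi} found the maximum, and the analogous problem in $\PP^4$ is studied in \cite{CF}. For ACM curves, Nollet \cite{N} treated the case in which one curve is a line. Mir\'o-Roig and Ranestad \cite{MR} constructed extremal pairs defined by matrices whose entries all have one degree. In \cite{HM} their maximality is proved, and the maximum is also found for two complete intersections, for certain linked curves, and for two ordinary curves of the same initial degree. The general bounds of \cite{HM} come from the Halphen bound for the genus of the union, and they are not always attained.

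We propose one formula for all pairs. From $h_1$ and $h_2$ we compute pairs of integers $(x_i,y_i)$, $0\le i<m$, where $m$ is the least degree referred to in Question \ref{q2}. We show that there are always integral ACM curves with
$$\#(C_1\cap C_2)=\sum_{i=0}^{m-1}(x_i-i)(y_i-i).$$
Except for the pairs that we call \emph{exceptional}, we prove that this number answers Question \ref{q1} and that both parts of Question \ref{q2} have a positive answer (Theorem \ref{main}). In an exceptional pair \emph{each} $h$-vector has two consecutive entries $c,c-1$, with $c$ strictly between $1$ and the initial degree. Thus, for example, both questions are settled when one curve is ordinary and the other is arbitrary. We have not proved maximality for exceptional pairs. We also do not address the last part of \cite[Problem 8.1]{HM}, on the liaison class of $C_1\cap C_2$.

As in \cite{HM}, the upper bound is proved on a plane section. We show that the section of our example has the smallest possible Hilbert function in every degree, by looking at a degree where this would fail by the largest amount. Either a rank two bundle appears there, in the spirit of the gap theorems of Gruson--Peskine \cite{GP} and Davis \cite{Da}, or the numerical data have a very special shape. The main tool for the second case is a bound for the sections of a sheaf framed along an irreducible set of points (Theorem \ref{framed}). Its proof borrows the idea of varying a stability parameter from the theory of stable pairs \cite{HL,T}. For unframed bounds see \cite{CHR}, and for other inequalities among the splitting types of two line bundles and their product see \cite[Theorem 5.1]{LV}.

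Section 2 defines the formula and states the theorem. Section 3 constructs the curves. Sections 4 and 5 develop the estimates in the plane, and section 6 proves the upper bound. Section 7 gives special cases and examples, and section 8 lists what remains open.

The ground field is algebraically closed of characteristic zero. The two curves are always distinct, and $\#(C_1\cap C_2)$ is the length of their intersection. We write $u_+=\max(u,0)$ and $\partial f(n)=f(n)-f(n-1)$.

\section{Numerical invariants and the main theorem}

The $h$-vector $h_i$ of an integral ACM curve is of decreasing type \cite{GP}. That is, there are integers $s_i\le t_i\le r_i$ such that $h_i(n)=\min(n+1,s_i)$ for $0\le n<t_i$, after which $h_i$ decreases strictly until it first vanishes at $r_i$. Put $d_i=\sum_nh_i(n)$. We number the curves so that $t_1\le t_2$, and we set
$$m=\begin{cases}s_2&\text{if } s_1=s_2\text{ or }t_1\le s_2,\\ t_2&\text{otherwise.}\end{cases}$$
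The ideal of the $i$-th curve is principal in degrees below $t_i$, so an integral surface containing both curves has degree at least $m$. Note that $s_1,s_2\le m\le t_2$, and that $m=s_1$ or $m\ge t_1$.

Let $N(p)=m-\min(p+1,m)+h_2(p)$ for $p\ge0$, and $N(p)=m$ for $p<0$. Once it is below $m$, this function decreases strictly to $0$. It equals $h_2(p)$ for $p\ge t_2-1$.

\begin{definition}\label{kappa}
A \emph{profile} is a nondecreasing function $\lambda:\ZZ\to\ZZ$ going from $0$ to $s_1$, such that $\lambda(p+1)>\lambda(p)$ whenever $0<\lambda(p)<s_1$. We denote by $\kappa$ the smallest profile with the following properties, where $\eta=\kappa+N$.
\begin{itemize}
\item[(a)] $\kappa(p)=\min(s_1,m-N(p))$ for $p<t_2$ and for $p\ge r_2$.
\item[(b)] If $t_2\le p<r_2$ and $\eta(p)<m$, then $\eta(p+1)<\eta(p)$ and $h_1(\eta(p)-1)\le\kappa(p)$.
\end{itemize}
We let $p_1$ be the first integer at which $\kappa$ equals $s_1$.
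\end{definition}

The function $\min(s_1,m-N)$ has these properties, and so does the minimum of two solutions. Hence $\kappa$ exists and $\eta\le m$. Once it is below $m$, the function $\eta$ decreases strictly to $\eta(r_2)=s_1$.

\begin{definition}
Consider the two chains of pairs
\begin{align*}
P_c=(u_c,v_c)&=\bigl(\min\{n\ge s_1\mid h_1(n)<c\},\ \min\{p\mid\kappa(p)\ge c\}\bigr),&&1\le c\le s_1,\\
R_x&=\bigl(x,\ \min\{p\mid\eta(p)\le x\}\bigr),&&s_1\le x<m.
\end{align*}
The \emph{weight} of a pair is the sum of its entries. List all $m$ pairs as $(x_i,y_i)$, $0\le i<m$, in order of nondecreasing weight $b_i=x_i+y_i$, and put
$$z_i=b_i-i,\qquad B(h_1,h_2)=\sum_{i=0}^{m-1}(x_i-i)(y_i-i).$$
\end{definition}

The order chosen among pairs of equal weight does not affect $B$. For $n\ge 0$ we have
\begin{equation}\label{marg}
\#\{x_i\le n\}=\min(n+1,m)-h_1(n),\qquad\#\{y_i\le n\}=\min(n+1,m)-h_2(n).
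\end{equation}
So the $x_i$ encode $h_1$, the $y_i$ encode $h_2$, and $\kappa$ tells us how to match them.

\begin{definition}\label{exc}
A \emph{unit step} is an integer $q$ with $t_2\le q<r_2$ and $h_2(q-1)=h_2(q)+1$. The pair $(h_1,h_2)$ is \emph{exceptional} if $m>s_1$ and there are a unit step $q$ and an index $1<c<s_1$ such that
$$u_{c-1}>u_c>u_{c+1},\qquad v_{c-1}=v_c=v_{c+1}<q.$$
\end{definition}

\begin{theorem}\label{main}
Let $h_1,h_2$ be $h$-vectors of decreasing type.
\begin{itemize}
\item[(a)] There are integral ACM curves with these $h$-vectors that lie on an integral surface of degree $m$ and meet in $B(h_1,h_2)$ points. Their union is ACM, with $h$-vector $\min(n+1,m)-\#\{z_i\le n\}$.
\item[(b)] Suppose that $(h_1,h_2)$ is not exceptional. Then any integral ACM curves $C_1,C_2$ with these $h$-vectors satisfy $\#(C_1\cap C_2)\le B(h_1,h_2)$. If equality holds, then $C_1\cup C_2$ is ACM, has the $h$-vector given in \textup{(a)}, and lies on an integral surface of degree $m$.
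\end{itemize}
\end{theorem}

The rest of this section is combinatorial. At each step along $P$, the first entry drops by $0$ or $1$ and the second rises by $0$ or $1$, and the last pair is $(t_1,p_1)$. The chain $R$, if nonempty, starts at $(s_1,r_2)$, and its second entry drops by $0$ or $1$ at each step. So the weights of each chain fill an interval, and they are nondecreasing along $R$.

Since $\sum z_i-\sum y_i=d_1$, we can define
\begin{equation}\label{Hstar}
\begin{aligned}
H^*(n)&=\sum(n+1-y_i)_+-\sum(n+1-z_i)_+\\
&=d_1-\sum(z_i-n-1)_++\sum(y_i-n-1)_+ .
\end{aligned}
\end{equation}
Any profile $\lambda$ defines a chain $P$ in the same way as $\kappa$. Sorting this chain alone by weight gives numbers $z_i^\lambda$, $0\le i<s_1$, and then \eqref{Hstar} defines a function $H_\lambda$. The $z_i^\lambda$ are nonincreasing, and the last one is $\max_c(u_c+v_c)-s_1+1>v_{s_1}$. Hence $H_\lambda\le d_1$, and
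\begin{equation}\label{early}
H_\lambda(n)=\sum_{p\le n}\lambda(p)\quad\text{for }n\le\max_c(u_c+v_c)-s_1,
\end{equation}
in particular for $n\le v_{s_1}$.

\begin{lemma}\label{comb}
\begin{itemize}
\item[(a)] If $R_x=(x,y)$ and $u_c\ge x$, then $v_c\le y$.
\item[(b)] The weights $b_i$ fill an interval, unless $R$ is nonempty and all weights in $P$ are at most $s_1+r_2-2$.
\item[(c)] $H_\kappa\le H^*$, with equality if all weights in $P$ are below those in $R$.
\item[(d)] For $n\ge0$, the number $W(n,p)=h_1(n)+\#\{i\mid x_i\le n,\ y_i\le p\}$ is at most
$$\max\{h_1(n),\ \min(n+1,\kappa(p)),\ \min(n+1,m)-N(p)\}.$$
\item[(e)] If $0\le k\le m$, then for every $j$,
$$\sum_{n\ge0}W(n,j+k-n)\ge d_1+\binom{k+1}2-\sum_i(z_i-j-1)_+.$$
\end{itemize}
Parts \textup{(d)} and \textup{(e)} also hold for the chain of a profile $\lambda$ alone, with the third term in \textup{(d)} omitted and with $k\le s_1$.
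\end{lemma}

\begin{proof}
If $\eta(p)<m$, then $h_1(n)\le\kappa(p)$ for all $n\ge\eta(p)-1$, by Definition \ref{kappa}. With $p=y$ this gives $c\le h_1(x-1)\le\kappa(y)$, which is (a). If $R$ is nonempty, applying (a) to $P_{s_1}$ and $x=\min(t_1,m-1)$ shows that
\begin{equation}\label{top}
t_1+p_1\le1+(\text{the largest weight in }R).
\end{equation}
This gives (b).

By convexity, $\sum(n+1+i-b_i)_+$ is smallest when the weights are sorted. Put $P$ first, in sorted order, and put $R_x$ in position $x$. The contributions of $R$ to \eqref{Hstar} then cancel, and we get (c).

In (d) we may assume $n\ge s_1$. The chain $P$ contributes $(\kappa(p)-h_1(n))_+$ and the chain $R$ contributes $(\min(n+1,m)-\eta(p))_+$. If the latter is positive, then $h_1(n)\le\kappa(p)$. This proves (d).

The left side of (e) equals $d_1+\sum(j+k+1-b_i)_+$. Now add the inequalities $(k-i)_+\le(j+k+1-b_i)_++(z_i-j-1)_+$.
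\end{proof}

Suppose that $q$ is a unit step or $q=t_2-1$, and that $\kappa(q)>0$. We write $\kappa_q$ for the profile that equals $\kappa(p)$ for $p\le q$ and $\min(s_1,\kappa(q)+p-q)$ for $p\ge q$. Clearly $\kappa_q\le\kappa$.

\begin{lemma}\label{forced}
\begin{itemize}
\item[(a)] Let $t_2\le p<r_2$. Suppose that $\kappa(p-1)<\kappa(p)$, $\eta(p)\ge\eta(p+1)+2$ and $h_1(\eta(p)-2)<\kappa(p)$. Then $\kappa$ agrees up to $p$ with some $\kappa_q$, $q\le p$.
\item[(b)] If $p_1<t_2$ or $\eta(p_1)\ge t_1+2$, then $\kappa=\kappa_q$ with $q=t_2-1$ or $q\le p_1+1$. This applies whenever $t_1+p_1\le s_1+r_2-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $q$ be the last unit step $\le p$, or $t_2-1$ if there is none. If the claim fails, there is a last $p'\in(q,p]$ at which $\kappa$ leaves $0$ or jumps by at least $2$. On $[p',p]$ the function $\kappa$ rises by $1$ at each step, so $\eta$ decreases strictly there. Since $h_1$ is of decreasing type, $h_1(\eta-2)<\kappa$ on this whole interval. Subtracting $1$ from $\kappa$ on $[p',p]$ therefore gives a smaller solution of Definition \ref{kappa}, a contradiction.

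(b) If $p_1<t_2$, take $q=t_2-1$. Otherwise $h_2(p_1)\ge2$, and either $p_1+1$ is a unit step or (a) applies to $p_1$. The last sentence follows from $N(p_1)\ge r_2-p_1$.
\end{proof}

\section{Existence of curves with many common points}

Here we prove Theorem \ref{main}(a). The curves will come from two matrices with the same determinant.

Choose general linear forms $\ell_g$, $g\in\ZZ$. Choose general forms $f_{ij}$ of degree $\min(x_j-x_i,y_i-y_j)+1$, with $f_{ij}=0$ if this number is negative. Put
$$A_{ij}=f_{ij}\prod_{b_i<g\le b_j}\ell_g,\qquad A'_{ij}=f_{ij}\prod_{b_j<g\le b_i}\ell_g.$$
These matrices define maps
$$A:\bigoplus\cO(-x_j-1)\to\bigoplus\cO(-x_i),\qquad A':\bigoplus\cO(y_j-m)\to\bigoplus\cO(y_i+1-m),$$
with cokernels $L$ and $L'$. They are conjugate by a diagonal matrix, so their determinants define the same surface $X$ of degree $m$.

\begin{lemma}\label{surface}
The surface $X$ is integral, and $L,L'$ are invertible outside a finite set.
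\end{lemma}

\begin{proof}
Both properties are open, so we may set some $f_{ij}$ equal to zero. If $R$ is empty, keep only the tridiagonal part, in the order of the chain $P$. Otherwise keep the diagonal and the entries along the cycle
$$R_{s_1}\to\cdots\to R_{m-1}\to P_{s_1}\to\cdots\to P_1\to R_{s_1},$$
where each arrow goes from a column to a row. These entries are nonzero. For $R_{m-1}\to P_{s_1}$ this holds because $t_1\le m$ and the $y_i$ fill an interval.

In both cases the determinant has the form $lD+D'$, where $l$ is the first diagonal entry, a general linear form, and $D,D'$ are coprime. In the tridiagonal case coprimality follows by induction on the size. So $X$ is integral by Bertini's theorem.

The corank can exceed $1$ only where one of the retained off-diagonal entries vanishes. These surfaces do not depend on the diagonal. At a given point, the determinant is a nonzero multilinear polynomial in the diagonal entries, so it is squarefree, and corank $\ge2$ imposes at least two conditions on the diagonal. Hence the corank exceeds $1$ at only finitely many points.
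\end{proof}

Let $C_1$ and $C_2$ be the zero schemes of general sections of $L^\vee$ and $L'$. They are defined by the maximal minors of $A$ with a general row added, and of $A'$ with a general column added. By \eqref{marg} they are ACM curves with $h$-vectors $h_1$ and $h_2$.

\begin{lemma}
The curves $C_1$ and $C_2$ are integral and distinct.
\end{lemma}

\begin{proof}
We use Bertini's theorem in the following form. Consider a sheaf on an integral surface that is invertible outside a finite set. Suppose that a space of sections generates it outside a finite set and contains all linear multiples of some nonzero section of its twist by $-1$. Then a general zero scheme is irreducible and generically reduced away from a finite set, so it is integral if it is a Cohen-Macaulay curve.

Suppose $y_i<m-1$. By Definition \ref{kappa}(a), the values $y_i$ and $y_i+1$ each occur only once. The pair with $y_j=y_i+1$ has $x_j\ge x_i-1$, since the two pairs are neighbors in a chain or are $P_{s_1}$ and $R_{m-1}$. So $A'_{ij}$ is a nonzero constant, and column $j$ expresses the $i$-th generator of $L'$ in terms of generators with larger $y$. It follows that $L'$ is globally generated. As $\max y_i=r_2\ge m$, the curve $C_2$ is integral, and it differs from $C_1$.

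If $R$ is empty, then $L^\vee(-1)$ is globally generated and $C_1$ is integral. Otherwise call the added row $R_m$, and specialize the matrix as follows. Make the block of $P$ tridiagonal, with determinant $Y$. In column $R_x$ keep only the diagonal entry $l_x$ and the constant in row $R_{x+1}$. Keep all entries in the rows $R_x$ and the columns $P_c$.

Use the constants to eliminate the columns of $R$. What remains is the block of $P$ and one further row, which is, up to nonzero constants,
$$\sum_{x=s_1}^m l_{s_1}\cdots l_{x-1}\cdot(\text{row }R_x).$$
In column $P_c$, the row $R_{s_1}$ contributes an arbitrary form of positive degree times a product of forms $\ell_g$. By Lemma \ref{comb}(a), the row $R_x$ with $x=\min(u_c,m)$ contributes an arbitrary form of positive degree times a product of forms $l_x$. The two products have only finitely many common zeros on $Y$. The surface $Y$ is as in Lemma \ref{surface}, so Bertini's theorem on $Y$ gives an integral curve. Integrality is open in this flat family, so $C_1$ is integral.
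\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $F_g$ be the principal minor of $A$ on the indices with $b_i<g$. Modulo $\ell_g$ the matrix $A$ is block triangular, so $F_{g'}\in(\ell_g,F_g)$ for $g'\ge g$. In particular the plane curves $Q_g=\{\ell_g=F_g=0\}$, $b_0<g\le b_{m-1}$, lie on $X$. Since the diagonal is general, no two of them share a component. Let $C_3$ be their union.

We pass from $A'$ to $A$ by conjugating, for each $g$ in turn, with the diagonal matrix having entry $\ell_g$ where $b_i<g$ and $1$ elsewhere. This matrix embeds one cokernel in the next. The quotient is presented by the block $\{b_i<g\}$ modulo $\ell_g$, whose determinant is $F_g$. Thus, outside a finite set, $L'$ is a twist of $L(-C_3)$. In other words, $C=C_1\cup C_2$ is linked to $C_3$ on $X$.

The ideals $J_g=\bigcap_{g'\le g}(\ell_{g'},F_{g'})$ satisfy $J_g=\ell_gJ_{g-1}+(F_g)$. These are basic double links \cite{LR}, so $C_3$ is ACM. Since $\deg F_g=\#\{b_i<g\}$, the recursion shows that the ideal of $C_3$ in $X$ has Hilbert series $\sum_it^{\,i+b_{m-1}-b_i}/(1-t)^3$. By duality, $C$ is ACM and its ideal in $X$ has Hilbert series $\sum_it^{z_i+e}/(1-t)^3$ for some $e$. Comparing degrees gives $e=0$, which proves the formula for the $h$-vector. Finally,
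\begin{align*}
\#(C_1\cap C_2)&=\chi(\cO_X)+\chi(\cI_{C,X})-\chi(\cI_{C_1,X})-\chi(\cI_{C_2,X})\\
&=\tfrac12\sum(i^2+z_i^2-x_i^2-y_i^2)=B(h_1,h_2).\qedhere
\end{align*}
\end{proof}

\section{Framed sheaves on the plane}

In this section $\PP^2$ is the plane over any field of characteristic zero, and $\ell$ is a general line. We fix a reduced closed point $\Gamma$, with Hilbert function $H_\Gamma$ and initial degree $s$. For a sheaf $F$ put
$$\delta(F)=-c_1(F),\qquad\langle F,n\rangle=\chi(F_\ell(n))=(n+1)\rk F-\delta(F).$$
If $F(n+1)$ is globally generated, then $\langle F,n\rangle=h^0(F_\ell(n))$. Applying this to the subsheaf generated by $H^0(F(n))$, we get for torsion-free $F$
\begin{equation}\label{restr}
\partial h^0(F(n))\le\max_{F'\subseteq F}\langle F',n\rangle.
\end{equation}

For torsion-free $F$, the module $H^0_*(F)$ has a minimal free resolution of length at most one. Write its sheafification as $0\to G_1\to G\to F\to0$. We define the \emph{truncation} $F^{(p)}$ as the cokernel of $G_1^{\le p}\to G^{\le p}$, where we keep the summands $\cO(-i)$ with $i\le p$. The following facts are read off from the resolution.
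\begin{itemize}
\item The map $F^{(p)}\to F$ is bijective on sections of degree $\le p$. Its kernel is that of $G_1^{>p}\to G^{>p}$, so $F^{(p)}$ is torsion-free.
\item $\rk F^{(p)}=\partial^2h^0(F(p))$, and $F^{(p)}(n)$ has no higher cohomology for $n\ge p-2$.
\end{itemize}

We also need two observations. First, \emph{$\cI_\Gamma^{(p)}$ is locally free if $H^1(\cI_\Gamma(p-2))\ne0$}. Indeed, a nonzero element of $\mathrm{Ext}^1(\cI_\Gamma,\cO(-p-1))$ generates $\mathcal{E}xt^1(\cI_\Gamma,\cO)\cong\cO_\Gamma$, and by degrees it maps to zero in the quotient $\mathcal{E}xt^1(\cI_\Gamma^{(p)},\cO)$. The second is immediate from the cohomology sequence.

\begin{lemma}\label{onto}
Let $U\subseteq U^+$ have finite colength, with $H^1(U(n))=0$. A nonzero map $U^+\to\cO_\Gamma$ that kills $U$ is surjective on sections of degree $n$.
\end{lemma}

Given $\sigma:V\to\cO_\Gamma$, we write $V'=\ker\sigma$ and call a subsheaf of $V$ \emph{null} if $\sigma$ kills it.

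\begin{theorem}\label{framed}
Let $V$ be torsion-free of rank $e+1$ and let $\sigma:V\to\cO_\Gamma$ be nonzero. Let $a$ and $\mu_1\le\dots\le\mu_e\le\min(\mu_1+1,a+s)$ be integers, and put $E=\bigoplus\cO(-\mu_l)$. Suppose that each saturated subsheaf $F$ of rank $f\ge1$ satisfies
$$\delta(F)\ge\begin{cases}\mu_1+\dots+\mu_f&\text{if $F$ is null},\\ a+\mu_1+\dots+\mu_{f-1}&\text{otherwise}.\end{cases}$$
Then for all $j$,
\begin{equation}\label{star}
h^0(V'(j))\le h^0(\cI_\Gamma(j-a))+h^0(E(j)).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $e$. If $e=0$, then $V'\subseteq\cI_\Gamma(-\delta(V))$ and we are done. Let $e\ge1$.

By \eqref{restr}, null saturated subsheaves have at most $h^0(E(j))$ sections of degree $j$, and
\begin{equation}\label{allV}
h^0(V(j))\le h^0(\cO(j-a))+h^0(E(j)).
\end{equation}
By induction, proper saturated subsheaves that are not null satisfy \eqref{star}, even with $\cO(-\mu_e)$ omitted. Looking at subsheaves of rank one, we see that $V'$ has no sections of degree less than $\mu_1$.

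Call a proper nonzero saturated subsheaf $F$ \emph{tight} if its inequality is an equality. In that case $F$ and $V/F$ satisfy the hypotheses for complementary parts of the list $a,\mu_1,\dots,\mu_e$. Then \eqref{star} follows by applying induction to the piece that maps onto $\cO_\Gamma$ and \eqref{restr} to the other piece. Raising $a$ strengthens the claim, so we may assume $\delta(V)=a+\sum\mu_l$.

\emph{Varying the parameters.} Keep $j_1=j-a$ fixed. For an integer $n$ put $a(n)=n-j_1$, and let $\mu(n)$ be the nondecreasing sequence with sum $\delta(V)-a(n)$ whose terms differ by at most one. Let $\Theta(n)$ be the right side of \eqref{star} in degree $n$ for these parameters.

Changing $n$ by one raises each required lower bound by at most one. So, starting from $j$, we can increase $n$ until we reach a value $n_+$ with a tight subsheaf. We can likewise decrease $n$ until we reach a value $n_-$ at which either there is a tight subsheaf or $\mu_1-a\ge s-1$. In the latter case we freeze the parameters at $n_-$ and put, for $n<n_-$,
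$$\Theta(n)=h^0(E(n))+h^0(\cO(n-a-s))+h^0(\cI_\Gamma(j_1))-h^0(\cO(j_1-s)).$$
This is at least the right side of \eqref{star} in degree $n$.

Suppose that the theorem fails. Then $h^0(V'(n))-\Theta(n)$ has a positive maximum on this range. Let $n$ be the first place where it is attained. It is not an endpoint. From now on $a$ and $\mu$ are the parameters at $n$, and we have $n\ge\mu_1$. Put
$$k=\langle V,n\rangle-\partial h^0(V'(n)),\qquad\theta(p)=\langle V,p\rangle-\partial\Theta(p),\qquad U=V'^{(n+1)}.$$
The choice of $n$ gives $k<\theta(n)$ and $\rk U\le e+1+k-\theta(n+1)$. Direct computation gives $\theta(n)=\theta(n+1)=s$ if $n<n_-$. Otherwise it gives $\theta(n)\le\mu_1-a+1$ and $\theta(n+1)=\mu_e-a-1$.

The image $U_0$ of $U$ in $V$ has rank $e+1$, because proper saturated subsheaves satisfy the bound. Therefore
$$n\ge n_-,\qquad\mu_e-a-1\le k\le\mu_1-a,\qquad\rk U\le e+2.$$
If $\rk U=e+1$, add to $U$ a summand $\cO(-n-1)$ mapping to zero. Now $U\to U_0$ has kernel $\cO(-b)$ with $b\ge n+1$. With $r=\delta(U_0)-\delta(V)$ we have $k=r+b-n-1\ge r$. Put $i=a+k-2$, so that $\mu_e-3\le i\le\mu_1-2$.

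\emph{Bounding $h^2(U(i))$.} Suppose that there is a nonzero map $U_0\to\cO(-i-3)$, and let $F$ be the saturation in $V$ of its kernel. If $F$ is null, then $\delta(V)+r\ge\delta(F)+i+3\ge\delta(V)+k+1$, which is false. If $F$ is not null, then
$$h^0(V'(n))\le h^0(F'(n))+h^0(\cO(n-\mu_e))\le\Theta(n),$$
which is also false. So there is no such map.

Next, $U^{\vee\vee}\to V^{\vee\vee}$ is not surjective at $\Gamma$. Otherwise Lemma \ref{onto}, applied to the preimage of $V$, would give $h^0(V'(n))=h^0(V(n))-\deg\Gamma$, and this is at most $\Theta(n)$ by \eqref{allV}.

Consequently, for each nonzero map $U\to\cO(-i-3)$, the determinant of $U\to V\oplus\cO(-i-3)$ is a nonzero form vanishing on $\Gamma$. Its degree is $r+b-i-3=j_1$. By Serre duality, $h^2(U(i))\le h^0(\cI_\Gamma(j_1))$. Also $h^0(U(i))=0$.

Finally $\langle U,p\rangle=\langle E,p\rangle+(2p+1-a-n-k)$, and the terms in parentheses add up to zero over $i<p\le n$. Hence
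$$h^0(V'(n))=\chi(U(n))=\chi(U(i))+\chi(E(n))-\chi(E(i))\le\Theta(n),$$
a contradiction.
\end{proof}

\section{Modules supported on an irreducible set of points}

We keep the notation of section 4. Let $M$ be a finitely generated graded submodule of $\bigoplus_nH^0(\cO_\Gamma(n))$, with Hilbert function $H_M$. Each nonzero homogeneous element of $M$ generates a shifted copy of the coordinate ring of $\Gamma$.

\begin{definition}
A \emph{$p$-cover} of $M$ is a sheaf $Q$ with a map $\sigma:Q\to\cO_\Gamma$ such that $Q$ has no nonzero subsheaf of finite length, $Q(p+1)$ is globally generated, and $M_i\subseteq\sigma(H^0(Q(i)))$ for all $i\le p$. We let $\tau(p)$ be the minimum of $s$ and of the numbers $\langle Q,p\rangle$, over all $p$-covers.
\end{definition}

The cokernel of an injective map of vector bundles satisfies the first condition. If $\langle Q,p\rangle<s$, then the torsion of $Q$ is supported on a curve of degree less than $s$. This curve misses $\Gamma$, so the torsion can be divided out.

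It follows that $\tau(p)>0$ when $M_p\ne0$. Moreover, $\tau$ increases strictly from then on until it reaches $s$. To see this, take a torsion-free $(p+1)$-cover computing $\tau(p+1)<s$, and pass to the subsheaf $Q$ generated in degree $p+1$. It is a $p$-cover with $\langle Q,p\rangle\le\tau(p+1)-\rk Q$.

\begin{proposition}\label{growth}
Let $1\le k\le\tau(p)$, $a=p+1-k$ and $j\ge p$. Then
$$H_\Gamma(j-a)-H_M(j)\le\max_{a\le i\le p}\left(\binom{i-a+2}2-H_M(i)\right)_+.$$
\end{proposition}

\begin{proof}
This is clear if $M_a\ne0$, so assume $M_a=0$. For real $\mu\le p+1$ let $G_\mu=\bigoplus_{i\le\min(\mu,p)}M_i\otimes\cO(-i)$. Let $\varphi(\mu)$ be the minimum of $\mu\rk Q-\delta(Q)$ over the torsion-free quotients $Q$ through which $G_\mu\to\cO_\Gamma$ factors.

The function $\varphi$ is continuous. Indeed, it is piecewise linear, and the summands entering at an integer $\mu$ do not change the minimum: we may add them to a quotient, or pass to the image of the old summands. Since $\varphi(a+1)=0$ and $\varphi(p+1)\ge p+1-a$, there is $\mu\in(a+1,p+1]$ with $\varphi(\mu)=\mu-a$. Let $Q=G_\mu/F$ realize this value.

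By minimality, null saturated subsheaves of $Q$ have $\delta\ge\mu\rk$, and torsion-free quotients of $F$ have $\delta\le\mu\rk$. Quotients of $Q$ also have $\delta\le\mu\rk$, since they are quotients of $G_\mu$. Thus Theorem \ref{framed} applies to $Q$, with integers $\mu_l\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ of sum $\delta(Q)-a$.

Put $i=\lfloor\mu\rfloor-1$. By \eqref{restr}, $\partial h^0(F(n))\le\langle F,n\rangle$ for $n>i$. Since $\chi(E(i))=0$, we get
$$H_M(j)-H_M(i)\ge\sum_{i<n\le j}\langle Q,n\rangle-h^0(Q'(j))\ge H_\Gamma(j-a)-\binom{i-a+2}2.\qedhere$$
\end{proof}

\begin{proposition}\label{corank}
Let $G$ be a sum of line bundles, and let $\sigma:G\to\cO_\Gamma$ map $H^0_*(G)$ onto $M$. Let $U\to G$ be a generically surjective map of vector bundles with null image, kernel $\cO(-b)$ and cokernel $Q$. Suppose that no curve in the support of $Q$ contains $\Gamma$. Let $\omega(p)$ be the dimension of the kernel of $H^0(Q(p))\to H^2(\cO(p-b))$. Then, for $n=b-2-p\ge0$,
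$$\partial\omega(p)\ge\max\{\partial H_\Gamma(n),\ \min(n+1,\tau(p))\}.$$
Moreover, $\partial\omega(p)$ is at least the dimension of the cokernel of $H^0(U_\ell(p))\to H^0(G_\ell(p))$.
\end{proposition}

\begin{proof}
Dualizing a resolution of $U^\vee$ gives $0\to U\to E_1\to E'\to0$, where $E_1,E'$ are sums of line bundles and $U\to G$ extends to $E_1$. The map $E_1\to E_0=G\oplus E'$ again has kernel $\cO(-b)$ and cokernel $Q$. The image of $H^0(E_0(p))$ in $H^0(Q(p))$ is the kernel defining $\omega(p)$. So for $p\le b-2$,
$$\partial\omega(p)=\dim H^0(E_{0,\ell}(p))/H^0(E_{1,\ell}(p)).$$
This space contains the cokernel in the last assertion.

It also contains the kernel of $H^1(\cO_\ell(p-b))\to H^1(E_{1,\ell}(p))$. That kernel is dual to the space of forms of degree $n$ on $\ell$ modulo the components of $\cO(-b)\to E_1$. These components are the maximal minors divided by their common factor, so they vanish on $\Gamma$. Hence $\partial\omega(p)\ge\partial H_\Gamma(n)$.

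Let $Q_p$ be the cokernel of $E_1^{\le p}\to E_0^{\le p}$. If this map is injective, then $Q_p$ is a $p$-cover and $\partial\omega(p)=\langle Q_p,p\rangle\ge\tau(p)$. Otherwise its kernel is $\cO(-b)$, and $\partial\omega(p)=\langle Q_p,p\rangle+n+1\ge n+1$.
\end{proof}

\section{The bound on the intersection}

Let $C_1,C_2$ be integral ACM curves with $h$-vectors $h_1,h_2$. We cut them with the generic plane, which is defined over the function field of the dual space. The sections $Z_1,Z_2$ are distinct reduced closed points. Write $\cI_i$ and $H_i$ for their ideal sheaves and Hilbert functions, and put $Z=Z_1\cup Z_2$. An irreducible curve through $Z$ has degree at least $m$, so any curve through $Z$ has degree at least $\min(m,s_1+s_2)$.

We apply section 5 to $\Gamma=Z_1$ and $M=H^0_*(\cI_2)/H^0_*(\cI_Z)$. Let $Z^*$ be the section of the union constructed in section 3, and put
$$\psi(n)=h^0(\cI_Z(n))-h^0(\cI_{Z^*}(n))=H^*(n)-H_M(n).$$
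Our aim is to prove $\psi\le0$. We first explain where Definition \ref{kappa} comes from.

\begin{proposition}\label{tau}
We have $\tau\ge\kappa$.
\end{proposition}

\begin{proof}
It is enough to show that the profile $\min(\tau,m-N)$ satisfies Definition \ref{kappa}. Consider (a) for $p<t_2$. There is nothing to prove if $m=s_2$. If $m>s_2$, then $M_{s_2}\ne0$, so $\tau(p)\ge\min(s_1,p+1-s_2)$, as required.

Let $0\to G_1\to G\to\cI_2\to0$ be the minimal resolution and let $V_p=\cI_2^{(p)}$. Suppose that $p\ge t_2$ and $\tau=\tau(p)<s_1$. Choose a torsion-free cover $Q$ of least rank computing $\tau$. It has no null section of degree $\le p+1$, since otherwise we could divide by a null $\cO(-p-1)$ and lower the rank. So the generators of $M$ of degree $\le p$ lift to $Q$, and the lifts satisfy all relations of degree $\le p+1$. If $p\ge r_2$, this embeds $\cI_2$ in $Q$ and gives $\tau\ge p+1>s_1$, which is absurd. This completes (a).

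For (b), let $p<r_2$ and $h=h_2(p)$, and suppose $\tau+h<m$. The case $\tau(p)=s_1$ is trivial, so we keep the assumption $\tau<s_1$. Replacing $Q$ by the image of $V_p$, write $Q=G^{\le p}/F=V_p/F_0$. Here $F$ is locally free and
$$\langle F_0,p\rangle=p+1-h-\tau>0.$$
Subsheaves of the kernel of $V_p\to\cO$ have $\langle\,\cdot\,,p\rangle\le0$. So the image of $F$ in $\cO$ is nonzero, and its greatest common divisor $D$ has degree $d\le h+\tau<m$.

\emph{The curve $D$ misses $Z$.} We first find a section of $F$ of degree less than $s_1+s_2$ with nonzero image in $\cO$. If a generator of degree $s_2$ lies in $F$, take that one. Otherwise extend it to a set of generators forming a basis of $Q$ at the generic point. Cramer's rule gives relations that span $F$ generically and have degree at most $s_2+p\rk Q-\delta(Q)<s_2+\tau$. One of them has nonzero image.

The resulting form vanishes on $Z$ and has degree less than $s_1+s_2$. So one of its irreducible factors vanishes on all of $Z$ and has degree at least $m$. Now $D$ divides the complementary factor, whose degree is less than $\min(s_1,s_2)$. This proves the claim.

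\emph{The first inequality of \textup{(b)}.} The image of $F_0$ in the bundle $V_{p+1}$ has rank at least two. Otherwise it would lie in an invertible subsheaf, and $D$ would vanish on $Z_2$. Add to $F$ as many summands of $G_1$ of degree $p+1$ as possible while keeping the map to $G^{\le p+1}$ injective. The cokernel is a $(p+1)$-cover. It has $\langle\,\cdot\,,p\rangle=\tau$ and rank at most $\rk V_{p+1}-2=h-h_2(p+1)-1$. Hence $\tau(p+1)+h_2(p+1)<\tau+h$.

\emph{The second inequality of \textup{(b)}.} Let $f=\rk F_0\ge2$. The map $G_1^{>p}\to Q\oplus G^{>p}$ has a saturated kernel of rank $f-1$, and its cokernel has divisorial part $D$. Extend it by a general last component to
$$G_1^{>p}\longrightarrow Q\oplus G^{>p}\oplus\cO(-p-1)^{f-2}.$$
The divisorial part of the cokernel is still $D$. The kernel is now $\cO(-b)$ with $b=p+1+h+\tau-d$. As in Proposition \ref{corank}, the components of $\cO(-b)\to G_1^{>p}$ vanish on $Z_1$. They have degree at most $h+\tau-d$, so $d<h$.

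On $\ell$, the image of $G_1^{>p}$ has colength $d$ in the target. The first and third summands of the target have no maps to $\cO_\ell(-p-2)$. Thus the restriction
$$\Hom(G_1^{>p}|_\ell,\cO_\ell(-p-2))\longrightarrow H^0(\cO_\ell(b-p-2))$$
has rank at least $h^1(G_{1,\ell}(p))-h^1(G_\ell(p))-d=h-d>0$. Multiplying its image by the forms of degree $d$, we obtain at least $h$ independent forms of degree $h+\tau-1$ in the restriction to $\ell$ of the ideal of $Z_1$. This says that $h_1(h+\tau-1)\le\tau$.
\end{proof}

Next we rewrite Proposition \ref{growth} in terms of the chain $P$.

\begin{lemma}\label{low}
Let $M_0$ be a module as in section 5, for $\Gamma=Z_1$, whose function $\tau$ is at least a profile $\lambda$ with chain $(u_c,v_c)$. Let $1\le k<s_1$ and $j=u_k+v_k-k$. Then $v_k<j$, and
$$d_1-\sum_{c\le k}(u_c+v_c-c-j)-H_{M_0}(j)\le\max_{i\le v_k}\bigl(H_\lambda(i)-H_{M_0}(i)\bigr)_+.$$
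\end{lemma}

\begin{proof}
Use Proposition \ref{growth} with $p=v_k$. We have
$$H_1(j-a)=H_1(u_k-1)=d_1-\sum_{c\le k}(u_c-u_k).$$
The numbers $\epsilon_c=v_c-v_k+k-c$, $c\le k$, are nonnegative. By \eqref{early}, $\binom{i-a+2}2\le H_\lambda(i)+\sum\epsilon_c$ for $a\le i\le p$. Finally $(u_c-u_k)+\epsilon_c=u_c+v_c-c-j$.
\end{proof}

We will use the following remark twice. Suppose that a sorted list of weights fills an interval, so that the numbers $z_i$ are nonincreasing, and suppose that three of the $z_i$ equal $j+1$. Then one pair with $z_i=j+1$ is the only pair of its weight, and there are both lighter and heavier pairs. We call it a \emph{pivot}. A segment of a chain that avoids the pivot is entirely lighter or entirely heavier than the pivot.

If the lighter pairs are exactly $P_1,\dots,P_k$, then $j=u_k+v_k-k$, and the sum in Lemma \ref{low} equals $\sum(z_i-j-1)_+$.

\begin{proposition}\label{step}
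Suppose that $m>s_1$ and that $(h_1,h_2)$ is not exceptional. Let $q=t_2-1$, or let $q\le p_1+1$ be a unit step, and suppose $\kappa(q)>0$. Then for all $n$,
$$H_{\kappa_q}(n)-H_M(n)\le\max\{\psi(i)_+\mid i\le q-2,\ i<p_1\}.$$
\end{proposition}

\begin{proof}
Put $\lambda=\kappa_q$, with chain $(u_c,v_c)$. If $m>s_2$, then $v_c\le s_2+c-1$. Since $u_c+c$ is nondecreasing, this gives $z^\lambda_{c-1}\le u_c+s_2$, and therefore
\begin{equation}\label{line}
H_\lambda(n)\le\sum_{p\le n}\lambda(p)+h^0(\cO(n-s_1-s_2))-h^0(\cI_1(n-s_2)).
\end{equation}
If $q=t_2-1$, then $m>s_2$, and the right side is $H_1(n-s_2)\le H_M(n)$.

So let $q$ be a unit step. Then $V=\cI_2^{(q)}$ is a bundle of rank two. Let $M_0\subseteq M$ be the image of $H^0_*(V)$. It agrees with $M$ up to degree $q$, so its function $\tau$ is at least $\lambda$. Suppose that $H_\lambda-H_{M_0}$ has a positive maximum, first attained at $n$. If $n\le q-2$, the maximum is at most $\psi(n)$, by \eqref{early} and Lemma \ref{comb}(c), and we are done. We show that $n\ge q-1$ is impossible.

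Suppose that three of the $z_i^\lambda$ equal $n+1$, and let $P_c$ be a pivot. If the pairs before it are the lighter ones, Lemma \ref{low} contradicts the choice of $n$. Otherwise $u_{c-1}>u_c>u_{c+1}$ and $v_{c-1}=v_{c+1}$. Then $\lambda$ jumps by at least $3$ at $v_c$, so $v_c\le q$. As $\eta$ is nonincreasing, $v_c\ne q$. This makes $(h_1,h_2)$ exceptional.

Hence at most two of the $z_i^\lambda$ equal $n+1$. Put $U=V'^{(n+1)}$. The choice of $n$ gives
$$\partial H_{M_0}(n)<\partial H_\lambda(n)\le\lambda(n),\qquad\rk U<2-\partial^2H_\lambda(n+1)\le4.$$
In particular $U=0$ if $n<v_{s_1}$.

Suppose that the image of $U$ in $V$ is zero or has saturation $\cO(-e)$. If it is zero or if $e\ge m$, then
$$\partial H_{M_0}(n)\ge\langle V,n\rangle-(n+1-m)=m-h_2(q)+n-q\ge\lambda(n),$$
a contradiction. If $e<m$, then $e=s_2$ and $h^0(V'(n))=h^0(\cI_1(n-s_2))$. The sheaf $V^{(p)}$, divided by the null subsheaf $\cO(-s_1-s_2)$ when $p\ge s_1+s_2$, is a $p$-cover of $M_0$. Summing over $p\le n$ gives $h^0(V(n))-h^0(\cO(n-s_1-s_2))\ge\sum_{p\le n}\lambda(p)$. Then \eqref{line} yields $H_{M_0}(n)\ge H_\lambda(n)$, again a contradiction.

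So $U\to V$ is generically surjective, and $n\ge v_{s_1}$. Since $H_{M_0}(n)<d_1$, Lemma \ref{onto} shows that $U^{\vee\vee}$ maps into $V'$. It does so injectively on sections of degree $n$, and $H^1(U(n))=0$, so $U=U^{\vee\vee}$. The degeneracy curve of $U\to V$ has degree at most $\partial H_{M_0}(n)<s_1$, so it misses $Z_1$. This excludes $\rk U=2$.

Thus the kernel is $\cO(-b)$, and $k=b-2-n$ satisfies $0\le k<s_1$. Pull $U$ back to the free cover of $V$ and apply Proposition \ref{corank}. We have $\omega(n)=H_{M_0}(n)$, because $H^1(U(n))=0$. Lemma \ref{comb}(d),(e) for $\lambda$ now give
$$H_{M_0}(n)\ge\sum_{i\ge k}W(i,n+k-i)\ge d_1-\sum(z_i^\lambda-n-1)_+=H_\lambda(n),$$
where we used $W(i,\cdot)\le i+1$ for $i<k$. This is the final contradiction.
\end{proof}

\begin{theorem}\label{hilb}
If $(h_1,h_2)$ is not exceptional, then $h^0(\cI_Z(n))\le h^0(\cI_{Z^*}(n))$ for all $n$.
\end{theorem}

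\begin{proof}
Suppose that $\psi$ has a positive maximum, first attained at $j$. Note that $h^1(\cI_{Z^*}(j))=\sum(z_i-j-1)_+$ if $j\ge m-2$.

\medskip
\underline{Case 1:} \emph{at most two of the $z_i$ equal $j+1$.} Since $\partial^2\psi(j+1)<0$, the sheaf $E=\cI_Z^{(j+1)}$ has rank at most two.

Suppose that the forms of degree $j+1$ through $Z$ have a common factor. It divides a form of least degree through $Z$, so it vanishes on $Z_1$ or on $Z_2$. Then $h^0(\cI_Z(j))$ is at most one of
$$h^0(\cO(j-\min(m,s_1+s_2))),\qquad h^0(\cI_2(j-s_1)),\qquad h^0(\cI_1(j-s_2)).$$
None of these exceeds $h^0(\cI_{Z^*}(j))$. So there is no common factor, and in particular $j+1\ge t_2\ge m$.

If $E^{\vee\vee}\to\cO$ were surjective at $Z_1$, Lemma \ref{onto} would give $h^0(\cI_Z(j))=h^0(\cI_2(j))-d_1$, and so $\psi(j)\le0$. The same applies to $Z_2$. So $E^{\vee\vee}$ maps into $\cI_Z$, and as before $E=E^{\vee\vee}$. We obtain a sequence
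$$0\to\cO(-b)\to E\to\cI_Y\to0$$
with $Y$ a finite scheme containing $Z$. Put $k=b-2-j\ge0$. The $h$-vector of $Z$ takes the value $k+1$ at $j$. Since $\partial\psi(j)>0$, it follows that $k<m$.

Write $E_\ell=\cO(-\alpha)\oplus\cO(-\beta)$ with $\alpha\le\beta$. Suppose first that $\alpha<m<\beta$. By the Grauert--M\"ulich theorem \cite[Ch.~II, \S2.1]{OSS}, a gap $\beta-\alpha\ge2$ in the generic splitting type gives a section of $E(\alpha)$. So $\alpha\ge s_1+s_2$. Up to degree $j$, the $h$-vector of $Z$ is at least that of a complete intersection $\alpha\times\beta$, hence at least that of a complete intersection $(s_1+s_2)\times m$. But $Z^*$ lies in a complete intersection of the latter type, so $\psi(j)\le0$.

Therefore $\alpha\ge\min(m,b-m)$. Apply Proposition \ref{corank} to the pullback of $E$ to the free cover of $\cI_2$. For $p\ge0$ and $n=b-2-p\ge0$, its last assertion gives
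$$\partial\omega(p)\ge\min(p+1,\alpha,n+1)-h_2(p)\ge\min(n+1,m)-N(p).$$
With Proposition \ref{tau} and Lemma \ref{comb}(d), we get $\partial\omega(p)\ge W(n,p)$ for all $p\le b-2$. The left sides add up to $\deg Y-d_2$. By Lemma \ref{comb}(e),
$$h^1(\cI_Z(j))=\binom{k+1}2-(\deg Y-d_1-d_2)\le\sum(z_i-j-1)_+.$$
So $\psi(j)\le0$, a contradiction.

\medskip
From now on three of the $z_i$ equal $j+1$. If the weights fill an interval, there is a pivot. Suppose that they do not. By Lemmas \ref{comb} and \ref{forced}(b), $H^*=H_\kappa$ and $\kappa=\kappa_q$. Proposition \ref{step} then gives $j<p_1$. The $z_i$ coming from $P$ exceed $p_1$, so the three equal ones come from consecutive pairs of $R$. We call the middle one the pivot, and Case 2 applies.

\medskip
\underline{Case 2:} \emph{the pivot is $R_x$ and $P$ is lighter.} Then $R_x$ and $R_{x+1}$ both have second entry $j+1$. The heavier pairs have $z_i=y_i$, and the lighter ones have $z_i\ge j+1$. Hence $H^*(j)=\sum_{p\le j}\kappa(p)$, and $\kappa(j)>0$ because $\psi(j)>0$.

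The largest weight in $P$ is at least $j+s_1$, and the same is then true for the chain of any $\kappa_q$. So if $\kappa_q$ agrees with $\kappa$ up to $j$, then $H_{\kappa_q}(j)=H^*(j)$ by \eqref{early}. If moreover $q=t_2-1$ or $q\le\min(j,p_1+1)$, Proposition \ref{step} contradicts the choice of $j$. Here we use that $j\ge t_2-1$, since a repeated value of the $y_i$ is at least $t_2$.

Such a $q$ obviously exists if $j=t_2-1$. It also exists if $t_2\le j\le p_1$. Indeed, for $c=\kappa(j)$ we have $v_c=j$, so $u_c\le x\le\eta(j)-2$. As $\eta(j+1)\le x$, Lemma \ref{forced}(a) applies.

By Lemma \ref{forced}(b), it remains to treat $j>p_1\ge t_2$ with $h_2(p_1)\le t_1-s_1+1$. Then $j<r_2\le p_1+t_1-s_1+1$. Apply Proposition \ref{growth} with $p=p_1$ and $k=s_1$. Since $j-a<t_1$, we have $H_1(j-a)=\sum_{a\le n\le j}\min(s_1,n+1-a)$. Also $\kappa(n)\le\min(s_1,(n+1-a)_+)$. It follows that $\psi(j)\le\max_{i\le p_1}\psi(i)_+$, a contradiction.

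\medskip
\underline{Case 3:} \emph{the pivot is $R_x=(x,y)$ and $P$ is heavier.} Then $j+1=y+s_1$. The value $y$ is repeated, so $y\ge t_2$. Moreover $p_1\le y$. Otherwise Lemma \ref{comb}(a) would give $t_1<x$, and then $P_{s_1}$ would be no heavier than $R_{t_1}$. Hence
$$h^1(\cI_{Z^*}(j))=\sum(y_i-y)_+=h^1(\cI_2(j-s_1)).$$
A curve $S$ of degree $s_1<m$ through $Z_1$ misses $Z_2$, so there is an exact sequence
$$0\to\cI_2(-s_1)\to\cI_Z\to\cI_{Z_1,S}\to0.$$
The last sheaf has no $H^1$ in degree $j$, because $j\ge t_1+s_1-1\ge r_1$. Thus $\psi(j)\le0$.

\medskip
\underline{Case 4:} \emph{the pivot is $P_c$, and the heavier pairs are not exactly $P_1,\dots,P_{c-1}$.} By \eqref{top}, $R$ is then heavier or empty. All $y_i$ are at most $j+1$. This follows from $z_i>p_1$ if $R$ is empty. Otherwise $R_{s_1}$ can be placed in a position $\le s_1$, where $z_i\ge r_2$.

If $P_{s_1}$ is not lighter than the pivot, then the lighter pairs are $P_1,\dots,P_{c-1}$. Lemma \ref{low} for $\kappa$, together with $H_\kappa\le H^*$, contradicts the choice of $j$.

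If $P_{s_1}$ is lighter, then $R$ is nonempty and $t_1+p_1\le s_1+r_2-2$. So $\kappa=\kappa_q$ by Lemma \ref{forced}(b). By \eqref{Hstar} we have $H^*(j)=H_\kappa(j)$, and Proposition \ref{step} gives a contradiction.

\medskip
\underline{Case 5:} \emph{the pivot is $P_c=(x,y)$, and the heavier pairs are $P_1,\dots,P_{c-1}$.} Here we exchange the roles of $Z_1$ and $Z_2$. By Lemma \ref{comb}(a), $x\ge m$, and all second entries in $R$ are at least $y$. The neighbors of the pivot show that $h_1(x-1)=c$, $h_1(x)=c-1$ and $v_{c-1}=y$. Hence $y\ge t_2$, and $c>\kappa(t_2-1)$ gives $m<s_2+c\le s_1+s_2$.

The bundle $V=\cI_1^{(x)}$ has rank two and $\delta(V)=x+c$. Put $a=x+c-m$, so that $j-a=y-1$, and put $\epsilon=\binom c2-\sum_{l<c}(u_l-x)$. For every $n$,
\begin{equation}\label{eps}
h^0(\cI_1(n))-h^0(V(n))+h^0(\cO(n-x-c))=\sum_{x<p\le n}\bigl((x+c-1-p)_+-h_1(p)\bigr)\le\epsilon.
\end{equation}
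Summing $j+1-z_i$ over the heavier pairs and using \eqref{marg}, we find
$$h^0(\cI_{Z^*}(j))=h^0(\cO(j-m))+h^0(\cI_2(j-a))-h^0(\cO(j-x-c))+\epsilon.$$
So it suffices to prove, for the kernel $V'$ of $\sigma:V\to\cO_{Z_2}$, that
\begin{equation}\label{last}
h^0(V'(j))\le h^0(\cO(j-m))+h^0(\cI_2(j-a)).
\end{equation}

The map $\sigma$ is nonzero. Otherwise \eqref{eps} for large $n$ would give $d_2\le\epsilon$. But $y-v_l<u_l-x$ for $l<c$, so
$$d_2=\sum y_i-\binom m2\ge\binom{m+1}2-\sum_{l<c}(y-v_l)>\epsilon.$$
A null invertible subsheaf of $V$ either lies in the kernel $\cO(-x-c)$ of $V\to\cO$ or gives a curve through $Z$. In both cases it has $\delta\ge m$. Also $m\le a+s_2$. Thus Theorem \ref{framed} gives \eqref{last}, unless $V$ has a saturated subsheaf $\cO(-e)$ that is not null and has $e<a$.

Such a subsheaf contains all sections of degree $\le m$. So $m<t_1$ and $e=s_1=m$, whence $h^0(V(j))\le h^0(\cO(j-m))+h^0(\cO(j-a))$. Since $\sigma$ has rank at least $H_2(j-e)\ge H_2(j-a)$ in degree $j$, we get \eqref{last} again.
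\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The arithmetic genus of $C=C_1\cup C_2$ is at most $\sum_{n\ge1}h^1(\cI_Z(n))$, with equality exactly when $C$ is ACM \cite[Lemma 4.1]{HM}. It also equals $p_a(C_1)+p_a(C_2)+\#(C_1\cap C_2)-1$. Comparing with the curves of section 3 gives
$$\#(C_1\cap C_2)\le B(h_1,h_2)+\sum_n\psi(n).$$
Theorem \ref{hilb} now gives the bound. If equality holds, then $C$ is ACM and $\psi=0$.

In that case $C$ lies on as many surfaces of degree $m$ as the union constructed in section 3. If $m=s_2$, all of them are integral. Otherwise the non-integral ones are those containing the surface of degree $s_2$ through $C_2$. They form a subspace of dimension $h^0(\cI_{C_1}(m-s_2))$, which depends only on the $h$-vectors. This subspace is proper for the curves of section 3, so it is proper for $C$.
\end{proof}

\section{Special classes of curves}

Following \cite{HM}, an ACM curve is \emph{ordinary} if its $h$-vector is $1,2,\dots,s,a$ with $0\le a\le s$.

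\begin{corollary}
The conclusions of Theorem \ref{main}\textup{(b)} hold, whatever the other curve is, if one of the two curves
\begin{itemize}
\item[(i)] is ordinary, or
\item[(ii)] is defined by a $t\times(t+1)$ matrix of forms of equal degree, with $t\ge2$, or
\item[(iii)] more generally, has initial degree $s$ and an $h$-vector with no consecutive entries $c,c-1$ such that $1<c<s$.
\end{itemize}
They also hold if $h_2$ has no unit step after a drop of $3$ or more, for instance if $C_2$ is a complete intersection.
\end{corollary}

\begin{proof}
In Definition \ref{exc}, the inequalities on the $u_c$ say that $c,c-1$ are consecutive entries of $h_1$. The equalities on the $v_c$ force $h_2$ to drop by at least $3$ before the unit step $q$. So $1<h_2(q-1)<s_2$. Cases (i) and (ii) are instances of (iii); in (ii) every drop equals $t$.
\end{proof}

\begin{example}
(a) Let $h_2:1\ 2\ \cdots\ t$ with $t\ge t_1$. All $y_i$ equal $t$, so the maximum is $\sum_{i<t}(x_i-i)(t-i)$, with the $x_i$ in increasing order. For $h_1:1\ 2\ \cdots\ s$ this is $\binom{s+1}2t-\binom{s+1}3$, the number conjectured in \cite{MR} and established in \cite[Theorem 6.4]{HM}.

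(b) Let $C_1$ be defined by a $4\times5$ matrix of linear forms and $C_2$ by a $3\times4$ matrix of cubics. Then $h_1:1\ 2\ 3\ 4$ and $h_2:1\ 2\ \cdots\ 9\ 6\ 3$. We find $\kappa(9)=0$, $\kappa(10)=2$ and $\kappa(11)=4$. The sorted pairs are
$$(4,10),\ (4,10),\ (4,11),\ (4,11),\ (4,11),\ (5,10),\ (6,9),\ (7,9),\ (8,9).$$
The maximum is $40+27+18+8=93$, and every extremal union has $h$-vector $1\ 2\ \cdots\ 9\ 6\ 5\ 4\ 3\ 1$.

(c) Let $h_1:1\ 2\ 1$ and $h_2:1\ 2\ \cdots\ 6\ 5\ 3\ 2\ 1$. The sorted pairs are
$$(3,6),\ (2,7),\ (2,10),\ (3,9),\ (4,8),\ (5,7).$$
The maximum is $24$, whereas \cite[Theorem 4.4]{HM} gives the bound $30$.
\end{example}

\section{Open problems}

\begin{problem}
Is $B(h_1,h_2)$ the maximum for exceptional pairs as well?
\end{problem}

By Theorem \ref{main}(a) it is a lower bound for the maximum. The hypothesis entered the proof at one place only, to exclude one kind of pivot in Proposition \ref{step}. Proving that proposition without it would complete the answer to Questions \ref{q1} and \ref{q2}.

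\begin{problem}
Can the curves of section 3 be chosen smooth and meeting transversally? Is their intersection strongly glicci, as asked in \cite[Problem 8.1(b3)]{HM}?
\end{problem}

\end{document}
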